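# The Stokes operator with exponential weights on cylinders: a short proof and a corrected range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ri and Farwig stated resolvent estimates and maximal regularity for the Stokes operator on a cylinder with weight $e^{\beta x_n}$, for all $\beta^2$ below the first positive Neumann eigenvalue of the cross-section. We show that this statement is false for dumbbell cross-sections. We give a short proof of their resolvent estimate in every case in which it is true, together with the semigroup and maximal regularity estimates. In particular, their theorems hold verbatim once the eigenvalue is replaced by another constant of the cross-section, which we identify up to a factor 11. The proof uses one cut-off, one compactness argument and the maximal function.

## 1. Introduction

Let $n\ge3$, let $\Sigma\subset\mathbb R^{n-1}$ be a bounded $C^{1,1}$ domain, and let $Z=\Sigma\times\mathbb R$, with points $x=(x',x_n)$. Write $\Pi$ for the mean over $\Sigma$. We study

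$$\lambda U-\Delta U+\nabla P=F,\quad \operatorname{div}U=0\ \text{ in }Z,\qquad U|_{\partial Z}=0,\qquad \Pi U_n=0. \tag{1}$$

A solution has $U\in W^{2,s}$ and $P\in W^{1,s}$ on bounded parts of $Z$, for some $s>1$. Pressures are taken modulo constants.

For $1<q,r<\infty$, a Muckenhoupt weight $\omega\in A_r(\mathbb R^{n-1})$ and $\beta\in\mathbb R$, put

$$X=L^q(\mathbb R;L^r_\omega(\Sigma)),\qquad \|F\|_{X_\beta}=\|e^{\beta x_n}F\|_X .$$

The last condition in (1) is automatic for $U\in X_\beta$, because the flux is constant. We write $\|a,b\|=\|a\|+\|b\|$. Constants in estimates depend on a weight only through an upper bound for its Muckenhoupt constant.

Let $\alpha_0$ and $\alpha_1$ be the first positive Dirichlet and Neumann eigenvalues of $\Sigma$. Then $\alpha_1\le\alpha_0$ [Fi]. For $\beta^2<\alpha_1$, the Helmholtz projection $\mathbb P$ projects $X_\beta$, along the gradients, onto the closure $X_{\beta,\sigma}$ of the solenoidal test fields [Fa]. The Stokes operator is $A=-\mathbb P\Delta$, defined on those $U\in X_{\beta,\sigma}$ with $\nabla U,\nabla^2U\in X_\beta$ and $U|_{\partial Z}=0$.

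For $\alpha\in\mathbb R$ and $0<\varepsilon<\pi/2$, let $\Lambda$ be the closed sector $|\arg(\lambda+\alpha)|\le\pi/2+\varepsilon$, including its vertex. Consider three assertions.

**(R)** For $\lambda\in\Lambda$ and $F\in X_\beta$, problem (1) has a unique solution with $U,\nabla^2U,\nabla P\in X_\beta$. Uniformly in $\lambda$,
$$\|(1+|\lambda|)U,\nabla U,\nabla^2U,\nabla P\|_{X_\beta}\le C\|F\|_{X_\beta}.$$

**(S)** $\Lambda$ lies in the resolvent set of $-A$, which generates an analytic semigroup with $\|e^{-tA}\|\le Ce^{-\alpha t}$.

**(M)** Let $1<\tau<\infty$ and $e^{\alpha t}F\in L^\tau(\mathbb R_+;X_\beta)$. Problem (1), with $\partial_t$ in place of $\lambda$ and $U(0)=0$, has a unique solution with
$$\|e^{\alpha t}(\partial_tU,U,\nabla U,\nabla^2U,\nabla P)\|_{L^\tau(\mathbb R_+;X_\beta)}\le C\|e^{\alpha t}F\|_{L^\tau(\mathbb R_+;X_\beta)}.$$

### Previous results

Farwig and Ri treated $\beta=0$, for straight cylinders in [FR1] and for domains with several exits in [FR2]. The main results of Ri and Farwig [RF, Theorem 2.1, Corollary 2.2, Theorem 2.3] assert (R), (S) and (M) under hypotheses equivalent to

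$$\alpha,\beta>0,\qquad \alpha+\beta^2/\cos^2\varepsilon<\bar\alpha:=\min\{\alpha_0,\alpha_1\}. \tag{2}$$

They state the resolvent estimate in the interior of $\Lambda$, with $|\lambda+\alpha|$ in place of $1+|\lambda|$. They also state (M) with $\alpha=0$, and they deduce results for several exits. I know of no other proof and of no published correction.

### New results

**Under hypothesis (2) these assertions are false in general, so they cannot be proved as printed.** We prove them under the exact condition instead.

Call $\lambda$ a *$\beta$-resonance* if (1) with $F=0$ has a solution with $U=e^{i\eta x_n}u(x')$, where $u\ne0$ and $\operatorname{Im}\eta=\beta$.

**Theorem 1.** Let $\beta^2<\alpha_1$, $\alpha\in\mathbb R$ and $0<\varepsilon<\pi/2$.

(a) If $\Lambda$ contains no $\beta$-resonance, then (R), (S) and (M) hold for all $q,r,\omega$.

(b) If $\Lambda$ contains a $\beta$-resonance, then for no $q,r,\omega$ does $\|\nabla^2U\|_{X_\beta}\le C\|F\|_{X_\beta}$ hold uniformly in the interior of $\Lambda$.

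(c) The hypothesis of (a) holds if $\alpha$ is sufficiently negative. Hence analyticity and maximal regularity on finite time intervals hold for all $\beta^2<\alpha_1$.

**Theorem 2.** The constant $\kappa=\kappa(\Sigma)\in(0,\alpha_1]$ defined in Section 4 has the following properties. Put $b=|\beta|/\cos\varepsilon$.

(a) If $\alpha\ge0$ and $\alpha+b^2<\alpha_0(1-3b/\sqrt\kappa)$, then $\Lambda$ contains no $\beta$-resonance. This applies in particular if $\alpha\ge 0$ and $\alpha+b^2<\kappa/11$.

(b) For every $a>\kappa$, some $\beta\in(0,\sqrt a)$ has a real positive $\beta$-resonance.

(c) For every $n\ge3$ there are smooth $\Sigma$ with $\kappa/\bar\alpha$ arbitrarily small.

Thus the results of [RF] hold verbatim with $\kappa/11$ in place of $\bar\alpha$, and their resolvent estimate fails with any constant larger than $\kappa$. Section 5 treats several exits. I do not determine for which special cross-sections, such as the disc, (2) excludes resonances.

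### Comparison of the proofs

The argument of [RF] estimates a cross-sectional problem uniformly in the Fourier variable. It uses bent half-space estimates, two frequency regimes, parameter-dependent sum spaces, and a six-case contradiction argument with varying weights. It then needs bounds for derivatives of the symbol, an operator-valued multiplier theorem in $x_n$, and Schauder decompositions.

None of these steps occurs in the proof of Theorem 1(a), which is Steps 1–5 of Section 3. The Fourier transform is used only qualitatively. The only Stokes resolvent estimate quoted there is the one for bounded domains, which [RF] also uses. The case $\beta=0$ is proved along the way.

Exponential solutions as the obstruction on cylinders go back to Agmon and Nirenberg [AN]. Deriving estimates from Liouville theorems is a classical method; see [Si], and [AGSS] for the Stokes resolvent in cylinders. The passage from weights to maximal regularity follows Fröhlich [Fr], and the passage to mixed norms is as in [DK].

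## 2. Standard tools

Here $1<s<\infty$, $w\in A_s$, $s'=s/(s-1)$ and $w'=w^{-1/(s-1)}$.

**(T1) Bounded domains** [Fr, Theorem 3.3]. Let $D\subset\mathbb R^n$ be a bounded $C^{1,1}$ domain and $|\arg\lambda|<\pi/2+\varepsilon$. Let $V\in W^{2,s}_w(D)^n$ vanish on $\partial D$, let $\Theta\in W^{1,s}_w(D)$, and put $g=\operatorname{div}V$. Then, with norms in $L^s_w(D)$ and $C$ independent of $\lambda$,

$$\|\lambda V,\nabla^2V,\nabla\Theta\|\le C\Big(\|\lambda V-\Delta V+\nabla\Theta,\ g,\ \nabla g\|+|\lambda|\sup_{\|\nabla\psi\|_{L^{s'}_{w'}}\le1}\Big|\int_Dg\psi\Big|\Big).$$

**(T2) The cross-section.** Put
$$E_s=(W^{2,s}\cap W^{1,s}_0)(\Sigma)^n\times W^{1,s}(\Sigma),\qquad Y_s=L^s(\Sigma)^n\times W^{1,s}(\Sigma).$$

- Define $T_0:E_s\to Y_s$ by $T_0(u,p)=(-\Delta'u+(\nabla'p,0),\operatorname{div}'u')$. Its kernel consists of the constant pressures, and its range is $\{(h,g):\Pi g=0\}$ [FS, Theorem 1.2], [GT, Theorem 9.15].
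- By $L^s$ regularity [Gr, §2.4], the Neumann eigenfunctions lie in $C^1(\overline\Sigma)$ and span a dense subspace of every $L^s(\Sigma)$.
- Bogovskii's operator $B$ satisfies $\operatorname{div}'Bv=v$ when $\Pi v=0$. On such $v$ it is bounded $L^s\to W^{1,s}_0$ and $W^{1,s}_0\to W^{2,s}_0$ [Ga, §III.3].

**(T3) Weights** [GR], [CMP]. The maximal operator $M$ is bounded on $L^s_w$, and Poincaré's inequality holds in $L^s_w$ on bounded Lipschitz domains. Muckenhoupt weights are doubling and satisfy a reverse Hölder inequality. Hence $L^{s_2}(\Sigma)\subset L^r_\omega(\Sigma)\subset L^{s_1}(\Sigma)$ for some $1<s_1<s_2<\infty$. Also, given a bound for the $A_2$ constant of $w$, there is $s>1$ such that $M_sf=(M|f|^s)^{1/s}$ is bounded on $L^2_w$.

Rubio de Francia's extrapolation theorem states the following. If a family of pairs satisfies $\|g\|_{L^s_w}\le C\|f\|_{L^s_w}$ for one $s$ and all $w\in A_s$, then it does so for all $s\in(1,\infty)$ and all $w\in A_s$.

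**(T4) Weis's theorem** [We]. Let $-A$ generate a bounded analytic semigroup on a closed subspace of $X_\beta$. Suppose that
$$\Big\|\Big(\sum|\lambda_k(\lambda_k+A)^{-1}F_k|^2\Big)^{1/2}\Big\|\le C\Big\|\Big(\sum|F_k|^2\Big)^{1/2}\Big\|$$
for all finite families with $\lambda_k\in i\mathbb R\setminus\{0\}$. Then $A$ has maximal $L^\tau$-regularity on $\mathbb R_+$ for $1<\tau<\infty$. (The space $X_\beta$ is a UMD lattice, so this condition is $\mathcal R$-boundedness.)

## 3. Proof of Theorem 1

Put $Q_j=\Sigma\times(j,j+1)$, $Q_j^*=\Sigma\times(j-1,j+2)$ and $\langle z\rangle=1+|z|$. For a solution of (1), set

$$N=e^{\beta x_n}\big(\langle\lambda\rangle|U|+|\nabla U|+|\nabla^2U|+|\nabla P|\big),\qquad f=e^{\beta x_n}|F|.$$

Both are extended by zero outside $Z$. We must bound $N$ by $f$.

### Step 1. Uniqueness, and existence for a dense set of data

Let $\mathcal D$ be the span of the fields $e^{-\beta x_n}a(x')\varphi(x_n)$ with $a\in L^\infty(\Sigma)^n$ and $\hat\varphi\in C_c^\infty(\mathbb R)$. It is dense in $X_\beta$.

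**Lemma 1.** Suppose that $\lambda$ is not a $\beta$-resonance.

(i) If $F=0$ and $\|N\|_{L^s(Q_j)}$ grows at most polynomially in $j$, then $N=0$.

(ii) For $F\in\mathcal D$ there is a solution such that $\|N\|_{L^s(Q_j)}$ decays faster than every power of $|j|$, for every $s<\infty$.

*Proof.* Replace $P$ by $\tilde P=(1-\Pi)P+\Pi\partial_nP$. On each cross-section, $\tilde P$ is a fixed linear function of $\nabla P$, and $\|\tilde P\|_{W^{1,s}(\Sigma)}\le C\|\nabla P\|_{L^s(\Sigma)}$. Conversely, $P=(1-\Pi)\tilde P+\int_0^{x_n}\Pi\tilde P$ up to a constant.

With $d_\eta=i\eta(1-\Pi)+\Pi$, define $T(\eta):E_s\to Y_s$ by

$$T(\eta)(u,p)=\big((\lambda+\eta^2-\Delta')u+(\nabla'p,d_\eta p),\ \operatorname{div}'u'+d_\eta u_n\big).$$

The last entry has mean $\Pi u_n$. Therefore (1) is equivalent to

$$T(-i\partial_n+i\beta)v=(e^{\beta x_n}F,0),\qquad v=e^{\beta x_n}(U,\tilde P). \tag{3}$$

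The operator $T(\eta)$ is a compact perturbation of $T_0$, so it has index zero. By (T2) and repeated Sobolev embedding, its kernel lies in every $E_s$. A kernel element with $u=0$ has $p=0$. Thus nonzero kernel elements correspond exactly to the exponential solutions in the definition of a resonance. Hence $T(\xi+i\beta)$ is invertible for all real $\xi$, and its inverse is smooth in $\xi$.

For $\hat\varphi\in C_c^\infty$, let $k$ be the inverse Fourier transform of $\hat\varphi(\xi)T(\xi+i\beta)^{-1}$. It is a Schwartz function with values in $\mathcal L(Y_s,E_s)$. In case (i), convolving (3) with $k$ gives $\varphi*v=0$ for all such $\varphi$, so $v=0$. For (ii), take $v(x_n)=k(x_n)(a,0)$. ∎

### Step 2. A local estimate

**Lemma 2.** Fix $1<s<\infty$, $\delta>0$ and a bound for the $A_s$ constant of $w\in A_s(\mathbb R^n)$. There is a finite-rank integral operator $K$ on $Q_0^*$, with bounded kernel, such that

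$$\|N\|_{L^s_w(Q_0)}\le\delta\|N\|_{L^s_w(Q_0^*)}+C\|f\|_{L^s_w(Q_0^*)}+C\,w(Q_0^*)^{1/s}J \tag{4}$$

for all $\lambda\in\Lambda$ and all solutions with $N\in L^s_w(Q_0^*)$. Here $P$ is normalized by $\int_{Q_0^*}P=0$, and

$$J=\|KU,\ K\nabla U,\ KP,\ \langle\lambda\rangle K^*U\|_{L^\infty(Q_0^*)}\le C\|N\|_{L^1(Q_0^*)}.$$

*Proof.* For small $\rho>0$, write the Lipschitz domain $Q_0^*$ as a finite union of sets $\Phi_i((0,\rho)^n)$, with bi-Lipschitz constants independent of $\rho$. Let $Kv(x)$ be the mean of $v\circ\Phi_i$, where $i$ is the first index whose set contains $x$. The pointwise Poincaré inequality [GT, Lemma 7.16] gives

$$|v-Kv|(x)\le C\int_{Q_0^*\cap\{|y-x|<C\rho\}}\frac{|\nabla v(y)|}{|x-y|^{n-1}}\,dy\le C\rho\,M(1_{Q_0^*}|\nabla v|)(x).$$

So, in both $L^s_w(Q_0^*)$ and $L^{s'}_{w'}(Q_0^*)$,

$$\|v-Kv\|\le C\rho\|\nabla v\|. \tag{5}$$

Let $D=\{\sigma(x')+(|x_n|-2)_+^2<0\}$, where $\sigma$ is a $C^{1,1}$ defining function of $\Sigma$. This is a bounded $C^{1,1}$ domain that agrees with $Z$ for $|x_n|<2$. Choose $\chi(x_n)\in C_c^\infty(-1,2)$ equal to $1$ on $[0,1]$.

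Apply (T1) to $(\chi U,\chi P)$ with parameter $\lambda+\alpha+1$, whose modulus is comparable to $\langle\lambda\rangle$. The divergence is $\chi'U_n$, and the force is
$$\chi F+(\alpha+1)\chi U-2\chi'\partial_nU-\chi''U+\chi'Pe_n.$$
Using Poincaré's inequality for $\nabla(\chi U)$ and for the test function $\psi$, we obtain

$$\|N\|_{L^s_w(Q_0)}\le C\|F,U,\nabla U,P\|_{L^s_w(Q_0^*)}+C\sup_{\|\phi\|_{W^{1,s'}_{w'}(Q_0^*)}\le1}\langle\lambda\rangle\Big|\int_{Q_0^*}U_n\phi\Big|.$$

Apply (5) to $U$, $\nabla U$ and $P$. In the last term, write
$$\int U_n\phi=\int U_n(\phi-K\phi)+\int(K^*U_n)\phi$$
and apply (5) to $\phi$. This gives (4) with $C\rho$ in place of $\delta$, where $C$ is independent of $\rho$. Choose $\rho$ small. ∎

### Step 3. Compactness, without Muckenhoupt weights

**Lemma 3.** Let $1<s<\infty$. There are $R$ and $C$ such that

$$\|N\|_{L^s(Q_0)}\le C\sup_j\,\langle j\rangle^{-n}\|f\|_{L^s(Q_j)} \tag{6}$$

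for all $\lambda\in\Lambda$ with $|\lambda|\ge R$ and all solutions with $\sup_j\|N\|_{L^s(Q_j)}<\infty$. If $\Lambda$ contains no $\beta$-resonance, one can take $R=0$.

*Proof.* Otherwise (6) fails with $C=k$ for solutions $(U_k,P_k)$ with parameters $\lambda_k\in\Lambda$. After passing to a subsequence, either $|\lambda_k|\to\infty$, or $\lambda_k$ converges to a point that is not a $\beta$-resonance.

The sequence $\langle j\rangle^{-n}\|N_k\|_{L^s(Q_j)}$ attains its maximum at some $j_k$. Translate $Q_{j_k}$ to $Q_0$ and multiply the solution by a constant. Since $\langle j+j_k\rangle\le\langle j\rangle\langle j_k\rangle$, we get

$$\|N_k\|_{L^s(Q_0)}=1,\qquad\|N_k\|_{L^s(Q_j)}\le\langle j\rangle^n,\qquad\|f_k\|_{L^s(Q_j)}\le\langle j\rangle^n/k.$$

Normalize $\int_{Q_0^*}P_k=0$. Along a subsequence, $U_k\rightharpoonup U$ in $W^{2,s}$ and $P_k\rightharpoonup P$ in $W^{1,s}$ on bounded parts of $Z$. The limits inherit the polynomial bounds. We claim that $U=0$ and $P=0$.

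If $\lambda_k$ converges, this is Lemma 1(i).

If $|\lambda_k|\to\infty$, then $U=0$, and the equation gives $\lambda_kU_k\rightharpoonup-\nabla P$. The fields $U_k$ are solenoidal, vanish on $\partial Z$ and have zero flux. Hence $\partial_n\Pi P=0$, and $\int_Z\nabla P\cdot\nabla\psi=0$ for all $\psi\in C^1_c(\overline Z)$.

Let $\phi$ be a Neumann eigenfunction with eigenvalue $\nu>0$, and put $c(x_n)=\int_\Sigma P\phi\,dx'$. Testing with $\psi=\phi(x')\theta(x_n)$ gives $c''=\nu c$. The norms of $e^{\beta x_n}c'$ on unit intervals grow at most polynomially, and $\beta^2<\alpha_1\le\nu$. This forces $c=0$. By (T2), $P=\Pi P$. So $P$ is constant, hence zero, and the claim follows.

In both cases $U_k$, $\nabla U_k$, $P_k$ and $\lambda_kU_k$ tend weakly to zero on $Q_0^*$. Since $K$ has finite rank, $J_k\to0$. Now (4), with $w=1$ and $\delta=2^{-n}/4$, gives $1\le3/4+o(1)$. This is a contradiction. ∎

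For an exponential solution with $\operatorname{Im}\eta=\beta$, the function $N$ is independent of $x_n$. So Lemma 3 excludes resonances in $\Lambda\cap\{|\lambda|\ge R\}$. A sufficiently far translate of $\Lambda$ to the right lies in this set. This proves Theorem 1(c).

### Step 4. Summation

Assume that $\Lambda$ contains no $\beta$-resonance. Let $\lambda\in\Lambda$ and $F\in\mathcal D$, and take the solution from Lemma 1(ii). Let $w\in A_2(\mathbb R^n)$. Rapid decay, reverse Hölder and doubling show that $N\in L^2_w$. Choose $s>1$ such that $M_s$ is bounded on $L^2_w$.

If $x\in Q_j^*$, then $Q_l$ lies in the ball of radius $C\langle l-j\rangle$ about $x$. Hence $\|f\|_{L^s(Q_l)}\le C\langle l-j\rangle^{n}M_sf(x)$. Translates of (6) therefore give
$$\|N\|_{L^1(Q_j^*)}\le C\inf_{Q_j^*}M_sf.$$
Insert this in the translate of (4), with exponent $2$ and $\delta=1/2$. Since $f\le M_sf$ almost everywhere,

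$$\|N\|_{L^2_w(Q_j)}\le\tfrac12\|N\|_{L^2_w(Q_j^*)}+C\|M_sf\|_{L^2_w(Q_j^*)}.$$

Take the $\ell^2$ norm in $j$. The first term on the right contributes $\frac{\sqrt3}2\|N\|_{L^2_w}$ and is absorbed. Thus

$$\|N\|_{L^2_w}\le C\|f\|_{L^2_w}\qquad\text{for all }w\in A_2(\mathbb R^n),\ \lambda\in\Lambda,\ F\in\mathcal D. \tag{7}$$

### Step 5. Extrapolation

Take finitely many $\lambda_k\in\Lambda$ and $F_k\in\mathcal D$. Put $\mathbf N=(\sum N_k^2)^{1/2}$ and $\mathbf f=(\sum f_k^2)^{1/2}$. Squaring and adding shows that $(\mathbf N,\mathbf f)$ satisfies (7). By extrapolation it satisfies the same bound in $L^r_w$ for all $w\in A_r(\mathbb R^n)$.

This includes $w=\omega(x')\omega_1(x_n)$ for every $\omega_1\in A_r(\mathbb R)$. Now extrapolate in one variable, applied to the functions $\|\mathbf N(\cdot,x_n)\|_{L^r_\omega}$ and $\|\mathbf f(\cdot,x_n)\|_{L^r_\omega}$. We get

$$\|\mathbf N\|_X\le C\|\mathbf f\|_X. \tag{8}$$

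The one-term case of (8) and the density of $\mathcal D$ give existence and the estimate in (R). They also extend (8) to all $F_k\in X_\beta$. Any solution in the class of (R) has $\sup_j\|N\|_{L^s(Q_j)}<\infty$ for some $s>1$, so uniqueness follows from Lemma 1(i). This proves (R).

To pass to $A$, we check that the solution lies in $X_{\beta,\sigma}$. For a smooth function $\theta(x_n)$, the field

$$U^\theta=\theta U-\theta'\,(BU_n,0) \tag{9}$$

is solenoidal and vanishes on $\partial Z$. Let $F\in\mathcal D$ and $\theta=\theta_0(x_n/R)$, with $\theta_0\in C_c^\infty$ equal to $1$ near $0$. Then $U^\theta\to U$ in $X_\beta$ as $R\to\infty$. Each $U^\theta$ is, for every $s$, an $L^s$-limit of solenoidal test fields on a bounded Lipschitz domain [Ga, §III.4]. So $U\in X_{\beta,\sigma}$, and by density this holds for all $F$.

Hence $U=(\lambda+A)^{-1}\mathbb PF$, and (R) implies (S).

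By (8) and (T4), $A-\alpha$ has maximal regularity. Apply this to $V=e^{\alpha t}U$, which must solve $\partial_tV+(A-\alpha)V=e^{\alpha t}\mathbb PF$. Estimate (R) at $\lambda=-\alpha$ bounds $V,\nabla V,\nabla^2V$ by $(A-\alpha)V$, and the equation bounds $\nabla P$. This proves (M), and with it Theorem 1(a). ∎

### Necessity: proof of Theorem 1(b)

Pair (9) with $P^\theta=\theta(1-\Pi)P+\int_0^{x_n}\theta\,\Pi\partial_nP$. Then $(U^\theta,P^\theta)$ solves (1) with force $\theta F+G$, where

$$G=-2\theta'\partial_nU-\theta''U+\theta'(1-\Pi)P\,e_n-(\lambda-\Delta)(\theta'BU_n,0). \tag{10}$$

Let $U$ be an exponential solution at a $\beta$-resonance $\lambda\in\Lambda$. By Step 1 its profile lies in every $E_s$. Take $\theta=\theta_0(x_n/R)$ with $0\ne\theta_0\in C_c^\infty(1,2)$.

As $R\to\infty$, the $X_\beta$ norms of $U^\theta$ and $\nabla^2U^\theta$ are comparable to $R^{1/q}$. Every term of $G$ contains a derivative of $\theta$, so $\|G\|_{X_\beta}=O(R^{1/q-1})$. A uniform estimate in the interior of $\Lambda$ would extend to $\lambda$ by continuity, for each fixed pair $(U^\theta,P^\theta)$. This is impossible for large $R$. ∎

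This argument does not use $\beta^2<\alpha_1$. When $\beta^2<\alpha_1$, it also shows that every $\beta$-resonance lies in the spectrum of $-A$.

## 4. Proof of Theorem 2

All norms in this section are over $\Sigma$, and $(\cdot,\cdot)$ is the $L^2$ scalar product, linear in its first entry. For $m\ge0$, give $H^1_0(\Sigma)$ the norm
$$\|v\|_{1,m}^2=\|\nabla'v\|_2^2+m\|v\|_2^2,$$
with dual norm $\|\cdot\|_{-1,m}$. Let $\kappa_m$ be the largest constant such that

$$\sqrt{\kappa_m}\,|(p,v)|\le\|\nabla'p\|_{-1,m}\|v\|_{1,m}\qquad(p\in L^2,\ v\in H^1_0,\ \Pi v=0). \tag{11}$$

Define $\kappa=\inf_{m\ge0}\kappa_m$.

Since $v=\operatorname{div}'Bv$ and $\|Bv\|_{1,m}\le C\|v\|_{1,m}$ uniformly in $m$, we have $\kappa>0$. Letting $m\to\infty$ gives $\sqrt\kappa\,|(p,v)|\le\|\nabla'p\|_2\|v\|_2$ for $p\in H^1$. Take for $p$ a Neumann eigenfunction for $\alpha_1$ and let $v\to p$ in $L^2$. This gives $\kappa\le\alpha_1$.

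**(a)** Let $T(\eta)(u,p)=0$, with $\eta=\xi+i\beta$ and $\|u\|_2=1$. Put $\mu=\lambda+\eta^2$, $m=|\mu|$ and $t=\|\nabla'u\|_2^2\ge\alpha_0$. We have $\Pi u_n=0$ and $\operatorname{div}'u'=-i\eta u_n$. Testing with $u$ gives

$$\mu+t=i(\bar\eta-\eta)(p,u_n)=2\beta(p,u_n). \tag{12}$$

The equation for $u'$ gives $\|\nabla'p\|_{-1,m}\le\|u'\|_{1,m}$. Put $k=|\beta|/\sqrt\kappa$. The hypothesis implies $k\le b/\sqrt\kappa<1/3$. By (11),

$$|\mu+t|\le2k\|u'\|_{1,m}\|u_n\|_{1,m}\le k(|\mu|+t)\le k(|\mu+t|+2t).$$

Hence $|\mu+t|\le3kt$.

The function $\ell(z)=\operatorname{Re}z+|\operatorname{Im}z|\tan\varepsilon$ is subadditive, and $\Lambda=\{\ell\ge-\alpha\}$. Also $\ell(z)\le|z|/\cos\varepsilon$, and
$$\ell(-\eta^2)=\beta^2-\xi^2+2|\xi\beta|\tan\varepsilon\le b^2.$$
From $\lambda=(\mu+t)-t-\eta^2$ we obtain

$$\ell(\lambda)\le-t(1-3b/\sqrt\kappa)+b^2<-\alpha.$$

So $\lambda\notin\Lambda$. The stated special case follows from $\kappa\le\alpha_0$ and $1-3/\sqrt{11}>1/11$.

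**(b)** Choose $m$ with $\kappa_m<a$. Let $\Gamma=(m-\Delta')^{-1}:H^{-1}\to H^1_0$, and let $H=\{p\in L^2:\Pi\Gamma p=0\}$. This is a closed complement of the constants, since $\Pi\Gamma1>0$.

Adding a constant to $p$ does not change (11). For $p\in H$, the optimal $v$ is $\Gamma p$. Thus

$$\kappa_m=\inf_{0\ne p\in H}\frac{\|\nabla'p\|_{-1,m}^2}{\|p\|_{-1,m}^2}.$$

Testing $\nabla'p$ with $B(p-\Pi p)$ shows that the numerator is equivalent to $\|p\|_2^2$ on $H$. Since $L^2\subset H^{-1}$ is compact, the infimum is attained at some $p$. The Euler equation holds for test functions in $H$, and trivially for constants. It therefore reads

$$-\operatorname{div}'\Gamma\nabla'p=\kappa_m\Gamma p.$$

Put $\beta=\sqrt{\kappa_m}$, $u'=-\Gamma\nabla'p$ and $u_n=\beta\Gamma p\ne0$. Then

$$(m-\Delta')u+(\nabla'p,-\beta p)=0,\qquad\operatorname{div}'u'=\beta u_n,\qquad\Pi u_n=0.$$

By (T2) and uniqueness of weak solutions, $(u,p)\in E_2$. So $e^{-\beta x_n}(u,p)$ solves (1) with $F=0$ and $\lambda=m+\beta^2>0$.

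**(c)** For $0<h<1/4$, let $\Sigma_h$ be the image of the unit ball $\mathbb B\subset\mathbb R^{n-1}$ under the diffeomorphism

$$\Phi(y)=\big(y_1,(h^2+y_1^2)y_2,y_3,\dots,y_{n-1}\big).$$

This is a smooth dumbbell. In what follows, constants are independent of $h$.

On $\mathbb B$, the derivative of $\Phi$ is uniformly bounded and its Jacobian lies in $[h^2,2]$. Poincaré's inequality on $\mathbb B$ gives

$$\min_{z\in\mathbb C}\int_{\Sigma_h}|g-z|^2\le C\int_{\mathbb B}|\nabla'(g\circ\Phi)|^2\le Ch^{-2}\int_{\Sigma_h}|\nabla'g|^2.$$

Hence $\bar\alpha=\alpha_1\ge ch^2$ with $c>0$.

Now take $p=\max\{-1,\min\{1,x_1/h\}\}$. Its gradient has size $1/h$ on the neck $S=\Sigma_h\cap\{|x_1|<h\}$ and vanishes elsewhere. On $S$ we have $|x_2|<2h^2$. Therefore $|S|\le Ch^3$, and $\|\phi\|_{L^2(S)}\le Ch^2\|\partial_2\phi\|_2$ for $\phi\in H^1_0(\Sigma_h)$. It follows that

$$\|\nabla'p\|_{-1,0}\le Ch^{-1}h^{3/2}h^2=Ch^{5/2}.$$

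The balls of radius $1/10$ about $\pm e_1/2$ lie in every $\Sigma_h$. Fix a nonzero test function $v$ supported in them, odd in $x_1$ and nonnegative for $x_1>0$. Then $\Pi v=0$ and $(p,v)=\|v\|_1$. So (11) gives $\kappa\le\kappa_0\le Ch^5$, and $\kappa/\bar\alpha\le Ch^3$. ∎

### The counterexample to [RF]

Take $\Sigma=\Sigma_h$ with $h$ small, and let $\beta=\sqrt{\kappa_0}$. Then (2) holds for small $\alpha,\varepsilon>0$, but $\lambda=\beta^2>0$ is a $\beta$-resonance. By Theorem 1(b), the resolvent estimate of [RF, Theorem 2.1] fails.

Moreover, $-A$ has a positive spectral value. So its semigroup is unbounded, and maximal regularity on $\mathbb R_+$ fails [Do]. The approximate eigenfunctions constructed above are supported in $x_n>0$. They therefore also contradict the statements for several exits, with $Z$ regarded as a domain with two exits.

The error is in the first lemma of [RF, Section 3]. It asserts that a functional annihilating $\{v:\operatorname{div}'v'+i\eta v_n=0\}$ has the form $(\nabla'p,i\eta p)$. For the sesquilinear pairing used there, the correct form is $(\nabla'p,i\bar\eta p)$. The subsequent Lax–Milgram argument thus loses the right side of (12).

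## 5. Several exits

Let $\Omega$ be a $C^{1,1}$ domain that is the union of a bounded domain and finitely many disjoint half-cylinders $\Sigma_i\times(0,\infty)$, each in its own coordinates. Let $L^q_{\mathbf b}(\Omega)$ be the $L^q$ space with the factor $e^{\beta_ix_n}$ in the $i$-th exit. Let $L^q_{\mathbf b,\sigma}(\Omega)$ be the closure in it of the solenoidal test fields.

**Corollary 3.** Let $1<q<\infty$ and $0\le\beta_i<\sqrt{\kappa(\Sigma_i)/11}$ for all $i$. Then the Stokes semigroup on $L^q_{\mathbf b,\sigma}(\Omega)$ is analytic and exponentially decaying. The maximal regularity estimate (M), with $\alpha=0$, holds in $L^q_{\mathbf b}(\Omega)$.

*Proof.* First consider one straight cylinder, with $\beta=\beta_i$, $r=q$ and $\omega=1$. By Theorem 2(a), some sector $\Lambda$ with $\alpha=0$ has no $\gamma$-resonance for $0\le\gamma\le\beta$. We show that the solutions in $X_0$ and $X_\beta$ agree when $F\in X_0\cap X_\beta$.

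The constant in Lemma 3 is uniform in $\gamma\in[0,\beta]$: in its proof, also let $\gamma_k\to\gamma$. Apply that lemma to $(U,\tilde P)=e^{i\eta x_n}T(\eta)^{-1}(a,0)$, with $a\in L^q(\Sigma)^n$. It shows that $T(\eta)^{-1}(a,0)$ is bounded in $E_q$ for $0\le\operatorname{Im}\eta\le\beta$.

For $F=a(x')\varphi(x_n)$ with $\varphi\in C_c^\infty$, Cauchy's theorem now shows that

$$\frac1{2\pi}\int_{\operatorname{Im}\eta=\gamma}e^{i\eta x_n}\hat\varphi(\eta)\,T(\eta)^{-1}(a,0)\,d\eta$$

is independent of $\gamma$. By Lemma 1(i), it is the solution in $X_\gamma$. Such $F$ span a dense subspace of $X_0\cap X_\beta$, so the solutions agree. Taking Laplace transforms gives the same conclusion for the evolution problem.

As in [RF], we now use the unweighted theorem [FR2, Theorem 1.2]. It says that the Stokes operator in $L^q_\sigma(\Omega)$, with domain $W^{2,q}\cap W^{1,q}_0\cap L^q_\sigma$, has an exponentially decaying analytic semigroup and maximal regularity.

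Let $F\in L^q_{\mathbf b}\subset L^q$ and $\operatorname{Re}\lambda\ge0$, and let $(U,P)$ be the unweighted solution. It has zero flux in every exit, because $U\in L^q$. In each exit use (9), with $\theta=0$ for $x_n\le1$ and $\theta=1$ for $x_n\ge2$. The remainder (10) is supported in $1\le x_n\le2$ and satisfies $\|G\|_q\le C\|F\|_q$. So Theorem 1 and the agreement just proved bound $(U^\theta,P^\theta)$ in $X_{\beta_i}$. Hence

$$\|\langle\lambda\rangle U,\nabla U,\nabla^2U,\nabla P\|_{L^q_{\mathbf b}}\le C\|F\|_{L^q_{\mathbf b}}\qquad(\operatorname{Re}\lambda\ge0). \tag{13}$$

Cutting off far out in each exit by (9) shows that $U\in L^q_{\mathbf b,\sigma}$. As $\lambda\to+\infty$, $\lambda U$ converges in $L^q$ to the Helmholtz projection of $F$. By (13), that projection is therefore bounded from $L^q_{\mathbf b}$ onto $L^q_{\mathbf b,\sigma}$. The weighted Stokes operator is thus well defined, and (13) gives the assertion about its semigroup.

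The same cut-off, with $\partial_t$ in place of $\lambda$ and (M) in place of (R), gives maximal regularity. ∎
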